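\documentclass[aps,prb,amsmath,amsfonts,a4paper]{revtex4}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\cZ}{{\cal Z}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Large $N$ solution and $q$-Painlev\'e VI reduction of the replica theory\\ for the random matrix model with logarithmic confinement}

\bigskip
{\bf Abstract}
\end{center}

We study the replica partition function of the unitary ensemble with the logarithmic potential of Muttalib et al. Its large $N$ behavior, including the constant factor, is found for every complex number of replicas $n$ and every $0<q<1$. The answer contains an $\ell\times\ell$ determinant, where $\ell$ is the non-negative integer closest to $\re n/2$, and the growth rate has a kink at each positive odd $n$. At finite $N$ we space the replica energies in the same way as the poles of the weight. Cross-ratios of the resulting partition functions obey the sixth $q$-Painlev\'e equation for complex $n$, which closes the Toda lattice equations in both color and flavor space. The replica limit is shown to commute with $N\to\infty$.

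\section{Introduction}

\noindent
The replica theory of the Gaussian unitary ensemble (GUE) owes its solvability to two structures. The replica partition functions satisfy a Toda lattice equation (TLE), and this equation reduces to a Painlev\'e equation in which the number of replicas is only a parameter \cite{Kanz,SV}. At large $N$ the same functions split into sectors with broken replica symmetry, found by Kamenev and M\'ezard \cite{KM}.

Our subject is the ensemble $e^{-\tr V(H)}dH$ of Hermitian $N\times N$ matrices with the potential \cite{MCIN}
\begin{equation}\label{pot}
V(x)=\sum_{k=1}^\infty\ln\left[1+2q^k(1+2x^2)+q^{2k}\right],\qquad q=e^{-\beta},\quad \beta>0 .
\end{equation}
It grows only as $\ln^2|x|$. The ensemble lies outside the Wigner-Dyson class and serves as a model of critical level statistics and of disordered conductors \cite{Nish,Krav}.

The replica theory of this model was begun by Sedrakyan \cite{Sed}, who asked which integrable lattice stands behind it. He kept $M$ terms in (\ref{pot}), wrote the replica partition function as a sum over poles, and derived a graded TLE. Two problems remained. First, no Painlev\'e reduction was found, and we shall see that the graded TLE alone does not distinguish (\ref{pot}) from any other potential. Second, the large $N$ limit was taken along $N=M$, where the pole sum has a single term, whereas the model requires $M\to\infty$ first. The other works on log-squared potentials known to us \cite{Nish,Krav,Forr} treat correlation kernels, level spacings and polynomial averages, and do not address these problems.

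We solve both. Our first result is the large $N$ evaluation of the partition function of Ref.~\cite{Sed} at $M=\infty$, for all complex $n$, Eqs.~(\ref{main1}) and (\ref{main2}). We know of no earlier formula of this kind for non-integer $n$. Its division into sectors parallels Ref.~\cite{KM} and the expansions of $q$-Painlev\'e $\tau$-functions \cite{JNS}, but the proof uses neither.

Our second result is the Painlev\'e reduction. If the $n$ replicas are placed on a string of energies rather than at one energy, the partition functions solve the $q$-Painlev\'e VI equation of Jimbo and Sakai \cite{JS}, with $q^{-N/2}$ as time, Eqs.~(\ref{P1}) and (\ref{P2}). They also obey a closed recurrence in $n$ at fixed $N$, Eq.~(\ref{flavor}). The general link between semi-classical weights and discrete Painlev\'e equations is known. The closest works are those of Witte \cite{Witte}, who obtained the $E_7^{(1)}$ equation in a deformation parameter of the Askey-Wilson weight, and of Rains \cite{Rains} at the elliptic level. The $q$-Painlev\'e VI equation has been found for weights on the $q$-linear lattice and on the circle \cite{OWF,Biane,qz}. We use the Casorati determinants of Magnus \cite{Magnus} and Yamada \cite{Yamada}. What is new in this part is the recognition that the replica problem for (\ref{pot}) belongs to that setting, with base $q^{1/2}$, and its explicit reduction.

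Section II gives the large $N$ partition function, and Section III the lattice equations. In Section IV we take the replica limit. The two main results are proved in Appendices A and B.

\section{The replica partition function}

\noindent
Put $p=q^{1/2}$ and $\Lambda=2iH$, so that the eigenvalues $\lambda=2ix$ of $\Lambda$ are imaginary. We write
\[
(t)_\infty=\prod_{k\ge0}(1-tp^k),\qquad \lambda(t)=t+t^{-1},\qquad \lambda_k=\lambda(p^k)=2\mu_k,\qquad \mu_k=\cosh\frac{k\beta}2 .
\]
In terms of the entire functions
\begin{equation}\label{phi}
\phi_t=\prod_{k\ge0}(1-tp^k\lambda+t^2p^{2k})=(t\zeta)_\infty(t/\zeta)_\infty,\qquad \lambda=\lambda(\zeta),
\end{equation}
the weight is $e^{-V}=1/(\phi_p\phi_{-p})$. The replica partition function is
\begin{equation}\label{Z}
Z_{n,N}(\sigma)=\langle\det(\sigma-\Lambda)^n\rangle,\qquad \re\sigma>0,
\end{equation}
with the principal power taken for each eigenvalue. For $\sigma=2i\epsilon$ it is the function $\langle\det(\epsilon-H)^n\rangle$ of Ref.~\cite{Sed}, up to a factor $(2i)^{nN}$.

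Following Ref.~\cite{Sed}, we close each contour in the left half plane. On the arcs $|\lambda|=p^{-K-1/2}$, with integer $K\to\infty$, the weight decays faster than any power, so every $n$ is allowed. To compute the residues we use
\begin{equation}\label{prod}
\lambda_k-\lambda_h=p^{-k}(1-p^{k-h})(1-p^{k+h}),\qquad
\prod_{k\ge1,\;k\ne h}(1-p^{k-h})(1-p^{k+h})=\frac{(-1)^{h-1}p^{-h(h-1)/2}(p)_\infty^2}{(1-p^h)(1-p^{2h})} .
\end{equation}
With $p$ replaced by $p^2$, these identities show that the residue of the weight at $-\lambda_k$ is a constant multiple of $r_k=(-1)^{k-1}p^{k^2}(p^{-k}-p^k)^2$. Hence
\begin{equation}\label{poles}
Z_{n,N}(\sigma)=\frac{\sum_S m(S)\prod_{k\in S}\gamma_k}{\sum_S m(S)},\qquad
m(S)=\Delta(S)^2\prod_{k\in S}r_k,\qquad \gamma_k=(\sigma+\lambda_k)^n .
\end{equation}
Here $S$ runs over the sets of $N$ positive integers, and $\Delta(S)$ is the Vandermonde determinant of the $\lambda_k$, $k\in S$. This is the pole sum of Ref.~\cite{Sed} at $M=\infty$. It continues $Z_{n,N}$ to the $\sigma$ plane cut along $(-\infty,-\lambda_1]$.

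\subsection{Large $N$ limit and replica sectors}

The set $\{1,\dots,N\}$ plays the role of a Fermi sea. At large $N$ the sum (\ref{poles}) is dominated by sets with a fixed number $\ell$ of holes near the bottom of the sea, together with excitations near its top. The holes produce the determinant
\begin{equation}\label{Y}
Y_\ell(n,\sigma)=\det\left[\sum_{h=1}^\infty(-1)^h\frac{(\lambda_h-2)\lambda_h^{i+j}}{(\sigma+\lambda_h)^n}\right]_{i,j=0}^{\ell-1},\qquad Y_0=1,
\end{equation}
whose entries converge for $\re n>2\ell-1$. The excitations produce the function
\begin{equation}\label{F}
F(\xi)=\prod_{m=1}^\infty(1-\xi p^m)^{-m}.
\end{equation}
We define the contribution of sector $\ell=0,1,2,\dots$ by
\begin{equation}\label{T}
T_\ell=C_\ell\,Y_\ell(n,\sigma)\,\frac{F(-p^{2\ell-n})}{F(-1)},\qquad
C_\ell=(p)_\infty^{-2\ell}\prod_{j=1}^{\ell}\left(-p^{2j-1-n}\right)^{N+j}.
\end{equation}
Only $C_\ell$ depends on $N$.

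\medskip
\noindent{\bf Result 1.} {\it Let $0<q<1$ be fixed and $N\to\infty$. If $|\re n-2\ell|<1$, or if $\ell=0$ and $\re n<1$, then}
\begin{equation}\label{main1}
Z_{n,N}(\sigma)=\left[T_\ell+o(|C_\ell|)\right]\prod_{k=1}^N(\sigma+\lambda_k)^n .
\end{equation}
{\it If $\re n=2\ell+1$, then}
\begin{equation}\label{main2}
Z_{n,N}(\sigma)=\left[T_\ell+T_{\ell+1}+O(p^{N/2}|C_\ell|)\right]\prod_{k=1}^N(\sigma+\lambda_k)^n ,
\end{equation}
{\it where $Y_{\ell+1}$ is continued analytically in $n$. At the points $p^{n-2\ell-1}=-1$ the poles of $T_\ell$ and $T_{\ell+1}$ cancel, and their sum is taken as a limit. The errors are uniform for $n$ in compact subsets of the stated region and $\sigma$ in compact subsets of the cut plane.}
\medskip

The two cases cover all complex $n$. The proof is in Appendix A.

Wherever $Y_\ell\neq0$, Eq.~(\ref{main1}) gives the growth rate
\begin{equation}\label{rate}
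\lim_{N\to\infty}\frac1N\ln\left|\frac{Z_{n,N}}{\gamma_1\cdots\gamma_N}\right|=\frac\beta2\,\max_{\ell\ge0}\ \ell(\re n-\ell).
\end{equation}
For $\sigma>0$ the zeros of $Y_\ell$ in $n$ are isolated, because the holes $1,\dots,\ell$ dominate as $n\to+\infty$. The rate has a kink at each positive odd $n$. The weight $p^{-N\ell(n-\ell)}$ of sector $\ell$ replaces the weight $N^{\ell(n-\ell)}$ of the symmetry breaking saddle points of the GUE \cite{KM}. The limit along $N=M$ gives just $\gamma_1\cdots\gamma_N$. It misses the factor $F(-p^{-n})/F(-1)$ and all sectors with $\ell\ge1$.

As a check, $Z_{1,N}(0)$ must vanish for odd $N$. The condition $T_0+T_1=0$ reads
\[
1+4\sum_{h\ge1}\frac{(-p)^h}{1+p^{2h}}=\frac{(p)_\infty^2}{(-p)_\infty^2},
\]
which is Jacobi's two-squares identity.

\section{Toda lattice equations and their Painlev\'e reduction}

\noindent
We first identify the graded TLE of Ref.~\cite{Sed}. Its derivative term contains the operator $\epsilon\partial_\epsilon+\sum_k\mu_k\partial_{\mu_k}$ acting on $\ln Z_{n,N}$, followed by $\partial_\epsilon$. At finite $M$ the pole sum is homogeneous in $\epsilon$ and the $\mu_k$, so this term vanishes. Up to normalization, what remains is
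\begin{equation}\label{hirota}
\tau_{n,N}^2=\tau_{n+1,N}\,\tau_{n-1,N}-\tau_{n+1,N-1}\,\tau_{n-1,N+1},\qquad
\tau_{n,N}=\det\left[\int(\epsilon-x)^{n+i+j}e^{-V(x)}dx\right]_{i,j=0}^{N-1}.
\end{equation}
This is the Desnanot-Jacobi identity, or Hirota's discrete time Toda lattice \cite{Hirota}. It holds for every potential, so further equations are needed to single out (\ref{pot}).

To obtain them we put the replicas at the points $\lambda(a),\lambda(ap),\dots,\lambda(ap^{n-1})$, which are spaced like the poles $\lambda_k$. Define
\begin{equation}\label{string}
\cZ_{n,N}(a)=\langle\det\psi_{n,a}(\Lambda)\rangle,\qquad
\psi_{n,a}=a^{-n}p^{-n(n-1)/2}\,\frac{\phi_a}{\phi_{ap^n}} .
\end{equation}
For integer $n\ge0$ we have $\psi_{n,a}=\prod_{j=0}^{n-1}[\lambda(ap^j)-\lambda]$. The definition makes sense for any complex $n$ when $\re(ap^n)>0$, with a fixed branch of $\ln a$.

These partition functions generate the resolvent, as coincident replicas do. Indeed, $\psi_{n,a}/\psi_{n,pa}=[\lambda(a)-\lambda]/[\lambda(ap^n)-\lambda]$, and therefore
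\begin{equation}\label{replim}
\left\langle\tr\frac1{\lambda(a)-\Lambda}\right\rangle=\frac{2}{\beta(a-a^{-1})}\,
\frac{\partial}{\partial n}\ln\frac{\cZ_{n,N}(a)}{\cZ_{n,N}(pa)}\bigg|_{n=0}.
\end{equation}
No continuation from integer $n$ is involved.

We treat the slightly more general weight
\begin{equation}\label{wc}
w=\frac{\Pi(\zeta)}{\phi_c\,\phi_{-c}},\qquad c>0,\qquad \Pi(\zeta)=\Pi(1/\zeta)=\Pi(p\zeta),
\end{equation}
with $\Pi$ smooth and positive for imaginary $\zeta$. The model (\ref{pot}) has $c=p$ and $\Pi=1$. The $q$-Hermite polynomials used in Ref.~\cite{MCIN} belong to Askey's weight $e^{-V}/\sqrt{1+x^2}$ \cite{Askey}. That weight is the case
\[
c=p^{1/2},\qquad \Pi=2|\zeta|\,\frac{\vartheta(p\zeta^2)}{\vartheta(\zeta^2)},\qquad \vartheta(y)=\prod_{k\ge0}(1-q^ky)(1-q^{k+1}/y).
\]
For the monic orthogonal polynomials of $w$ in the variable $\lambda$, the ratio of consecutive squared norms is
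\begin{equation}\label{b0}
b_N^{(0)}=(1-p^{-N})(1+c^{-2}p^{1-N}).
\end{equation}
These are Al-Salam--Chihara coefficients with base $1/p$ \cite{CI}; Appendix B includes a short derivation. The $q$-Hermite value $1-q^{-N}$ occurs at $c=p^{1/2}$, not at $c=p$. The two ensembles, which are often identified, are thus different, and the equations below cover both.

\subsection{Closed equations in color space}

Put
\[
t_0=p/a,\qquad t_1=ap^n,\qquad \omega=t_0t_1=p^{n+1},\qquad \kappa=1-1/\omega,
\]
and introduce the variables
\begin{equation}\label{fg}
f_N=1-\kappa\,\frac{\cZ_{n,N}(a)\,\cZ_{n+2,N}(a/p)}{\cZ_{n+1,N}(a)\,\cZ_{n+1,N}(a/p)},\qquad
g_N=t_0-\frac1\kappa\,\frac{\cZ_{n+1,N+1}(a/p)\,\cZ_{n+1,N}(a)}{\cZ_{n,N+1}(a)\,\cZ_{n+2,N}(a/p)} .
\end{equation}
The equations that follow are identities between meromorphic functions of $n$ and $a$.

\medskip
\noindent{\bf Result 2.} {\it For the weight (\ref{wc}) and complex $n$,}
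\begin{align}
f_Nf_{N+1}&=\frac{g_N^2-c^{-2}p^{-2N}}{\omega\,(g_N-t_0)(g_N-t_1)},&N&\ge0,\label{P1}\\
g_{N-1}g_N&=\frac{(\omega f_N-p^{-N})(\omega f_N+c^{-2}p^{1-N})}{(f_N-1)(\omega f_N-1)},&N&\ge1.\label{P2}
\end{align}
{\it The partition function is recovered from the Toda equation}
\begin{equation}\label{color}
\frac{\cZ_{n,N+1}(a)\,\cZ_{n,N-1}(a)}{\cZ_{n,N}(a)^2}=
\frac{(\omega^{-1}-f_N)(1-f_{N-1})(t_0-g_{N-1})(t_1-g_{N-1})}{(1-p^{-N})(1+c^{-2}p^{1-N})}.
\end{equation}

Equations (\ref{P1}) and (\ref{P2}) are the $q$-Painlev\'e VI system in the standard form of Ref.~\cite{JS}, with time $p^{-N}$. The replica number and the energy enter only as parameters. Since $\cZ_{n,0}=1$, the initial data are
\[
f_0=\frac1\omega,\qquad g_0=t_0-\frac{\cZ_{n+1,1}(a/p)}{\kappa\,\cZ_{n,1}(a)} .
\]
Two one-dimensional integrals therefore determine $\cZ_{n,N}(a)$ for all $N$. The periodic factor $\Pi$ enters only through them.

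\subsection{Closed equations in flavor space}

There is also a closed system at fixed matrix size. Write $f=f_N$ and $g=g_N$, and let $f',g'$ be their values after the step $n\to n+1$ at fixed $a$ and $N$. Define
\begin{equation}\label{AB}
B=\frac{g+\omega f\,(t_1-g)}{t_1},\qquad A=pt_1\,\frac{t_1Bg-c^{-2}p^{-2N}}{t_1B-g}.
\end{equation}

\noindent{\bf Result 3.} {\it For $N\ge1$ and complex $n$,}
\begin{equation}\label{flavor}
f'=\frac1{p\omega}\,\frac{AB+c^{-2}p^{1-2N}}{A+B-p^{-N}+c^{-2}p^{1-N}},\qquad
g'=\frac{A-p\omega f'}{pt_1(1-f')} .
\end{equation}
{\it The step $(n,a)\to(n+1,a/p)$ is given by the same formulas with $t_1$ replaced by $t_0$.}
\medskip

The first relation in (\ref{fg}) is a discrete TLE in the replica index, and (\ref{flavor}) closes it. Neither $N$ nor the potential is varied.

The map (\ref{flavor}) is birational: $f'$ and $g'$ give in turn $A$, $B$, $g$ and $f$. One of the two steps followed by the inverse of the other shifts $a\to a/p$ at fixed $n$ and $N$. This second order difference equation in the energy is the counterpart of the Painlev\'e IV equation of the GUE \cite{Kanz}. Results 2 and 3 are proved in Appendix B.

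\section{Level density, conductance and two-level correlations}

\noindent
We return to the model (\ref{pot}). The point $n=0$ lies inside the sector $\ell=0$. There $Z_{n,N}/(\gamma_1\cdots\gamma_N)$ converges locally uniformly in $(n,\sigma)$ to a function that does not depend on $\sigma$. By Cauchy's formula we may apply $\partial_n\partial_\sigma$ at $n=0$ under the limit. With $\sigma=2s$ this gives
\begin{equation}\label{res}
\lim_{N\to\infty}\left\langle\tr\frac1{s-iH}\right\rangle=\sum_{k=1}^\infty\frac1{s+\mu_k},\qquad \re s>0 .
\end{equation}
The real part of the left side is a Poisson integral of the level density. On bounded intervals the density therefore converges weakly to
\begin{equation}\label{rho}
\rho(x)=\frac1\pi\sum_{k=1}^\infty\frac{\mu_k}{x^2+\mu_k^2}.
\end{equation}
This is the density found in Ref.~\cite{Sed} along $N=M$, now established in the order of limits that defines the model.

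Setting $s=1$ in (\ref{res}) gives the mean conductance,
\begin{equation}\label{cond}
\lim_{N\to\infty}\left\langle\tr\frac1{1+H^2}\right\rangle=\sum_{k=1}^\infty\frac1{1+\cosh(k\beta/2)} .
\end{equation}
It corrects the formula of Ref.~\cite{Sed}, in which the hyperbolic cosine is squared.

The two-level function, left in Ref.~\cite{Sed} as a double sum, follows from the case $n=1$. The monic orthogonal polynomial of degree $N$ is $Z_{1,N}(\sigma)$. Let ${\cal E}(\sigma)=\prod_k(1+\sigma/\lambda_k)$. By (\ref{main2}), near the imaginary axis,
\[
\frac{Z_{1,N}(\sigma)}{\lambda_1\cdots\lambda_N}=\frac{{\cal E}(\sigma)+(-1)^N\tilde{\cal E}(\sigma)}{2(-p)_\infty}+o(1)
\]
with $\tilde{\cal E}$ independent of $N$. The parity of the polynomials forces $\tilde{\cal E}(\sigma)={\cal E}(-\sigma)$.

Now $e^{-V(x)}\propto|{\cal E}(2ix)|^{-2}$, and the phase of ${\cal E}(2ix)$ is $\varphi(x)=\sum_k\arctan(x/\mu_k)$. By (\ref{b0}), the squared norm of degree $N-1$ grows as a constant times $p^{-N^2}$, and so does $(\lambda_1\cdots\lambda_{N-1})^2\lambda_N$. The Christoffel-Darboux kernel thus tends to a multiple of $\sin[\varphi(x)-\varphi(y)]/(x-y)$, and (\ref{rho}) fixes the multiple to be $1/\pi$. For $x\neq y$ we obtain
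\begin{equation}\label{R2}
R_2(x,y)=\rho(x)\rho(y)-\frac{\sin^2[\varphi(x)-\varphi(y)]}{\pi^2(x-y)^2},\qquad \varphi'=\pi\rho .
\end{equation}
This form is familiar as a semiclassical approximation \cite{Nish,Krav}. For the ensemble $e^{-\tr V(H)}dH$ it is exact at every $\beta$.

\section*{Conclusions}

\noindent
We have evaluated the replica partition function of the model (\ref{pot}) at large $N$ for every complex $n$. The replica symmetric sector governs the half plane $\re n<1$, which contains the replica limit. A new sector takes over at each positive odd $n$.

At finite $N$, the integrable system specific to the model is $q$-Painlev\'e VI with base $q^{1/2}$. This reduction concerns replicas on a string of energies, and we do not claim a Painlev\'e equation for coincident replicas. The large $N$ limit with non-integer numbers of replicas on both sides of the spectrum is not treated here.

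\section*{Appendix A. Evaluation of the pole sum at large $N$}

\noindent
We first factorize the terms of (\ref{poles}), with a controlled error, and then sum them. All $O$-constants are independent of $N$ and of the summation variables, and are locally uniform in $n$ and $\sigma$.

{\it Excitations near the top.} Let $S_L=\{1,\dots,L\}$. A set $S=\{k_1>\dots>k_L\}$ defines a partition $\nu$ through $k_i=\nu_i+L+1-i$. We write $\nu'$ for the conjugate partition, so $\nu_1'$ is the number of rows of $\nu$. The first positive integer missing from $S$ is $d=L+1-\nu_1'$. By (\ref{prod}),
\begin{equation}\label{mS}
m(S)=\prod_i(-1)^{k_i-1}p^{\nu_i^2-(L+1-i)^2}\prod_{i<j}(1-p^{k_i-k_j})^2\prod_{i\le j}(1-p^{k_i+k_j})^2 .
\end{equation}
We need two standard identities (Ref.~\cite{Mac}, Sections I.3 and I.4). The hook-content formula is
\[
\prod_{i<j}\frac{1-p^{k_i-k_j}}{1-p^{j-i}}=\prod_{(i,j)\in\nu}\frac{1-p^{L+j-i}}{1-p^{{\rm hook}(i,j)}} .
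\]
The Cauchy identity for Schur functions gives, for $|\xi|<1/p$,
\begin{equation}\label{cauchy}
\sum_\nu\xi^{|\nu|}u_\nu=F(\xi),\qquad
u_\nu=s_{\nu'}(p^{1/2},p^{3/2},\dots)^2=\frac{p^{\sum_i\nu_i^2}}{\prod_{(i,j)\in\nu}(1-p^{{\rm hook}(i,j)})^2}.
\end{equation}
Since $\gamma_k=p^{-nk}(1+\sigma p^k+p^{2k})^n$, we obtain
\begin{equation}\label{step1}
\frac{m(S)\prod_{k\in S}\gamma_k}{m(S_L)\prod_{k\le L}\gamma_k}=(-p^{-n})^{|\nu|}u_\nu\left[1+O(p^d)\right].
\end{equation}
To see the error, note that $S$ and $S_L$ agree below $d$. The uncancelled factors come from the contents $j-i$, from the last product in (\ref{mS}), and from the $\gamma_k$. Each is $1+O(p^m)$ with $m\ge d$, and there are $O(m-d+1)$ of them for each $m$.

{\it Holes.} Now let $|S|=N$, and let $h_1<h_2<\dots$ be the positive integers missing from $S$. Put $h_0=0$. Fix $\ell\ge0$ and fill the first $\ell$ holes:
\[
J=\{h_1,\dots,h_\ell\},\qquad S'=S\cup J .
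\]
If $\nu$ is the partition of $S'$, then $h_{\ell+1}=N+\ell+1-\nu_1'$. The map $S\mapsto(J,\nu)$ is a bijection onto the pairs with $h_\ell<N+\ell+1-\nu_1'$. From the definition of $m$,
\[
m(S)=m(S')\,\Delta(J)^2\prod_{h\in J}\Big[r_h\prod_{k\in S',\,k\ne h}(\lambda_k-\lambda_h)^2\Big]^{-1}.
\]
By (\ref{prod}), the factor belonging to $h\in J$ equals
\[
\frac{(-1)^{h-1}(\lambda_h-2)}{(p)_\infty^4}\ \prod_{k\in S'}p^{2k}\ \prod_{k\notin S'}(1-p^{k-h})^2(1-p^{k+h})^2 .
\]
The last product is $1+O(p^{h_{\ell+1}-h_\ell})$. The factors $p^{2k}$ change $\gamma_k$ into $p^{2\ell k}\gamma_k$, so (\ref{step1}) applies to $S'$ with $p^{-n}$ replaced by $p^{2\ell-n}$. Finally,
\[
\frac{m(S_L)}{m(S_{L-1})}=(-1)^{L-1}p^{-L^2}(p)_\infty^2\left[1+O(p^L)\right],
\]
\[
\ell(N+\ell)(N+\ell+1)-\sum_{j=1}^\ell(N+j)^2=\sum_{j=1}^\ell(2j-1)(N+j).
\]
Collecting these factors we find, for every $S$ and every fixed $\ell$,
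\begin{equation}\label{master}
t(S)\equiv\frac{m(S)\prod_{k\in S}\gamma_k}{m(S_N)\prod_{k\le N}\gamma_k}
=C_\ell\,y(J)\,(-p^{2\ell-n})^{|\nu|}u_\nu\left[1+O(p^{h_{\ell+1}-h_\ell})\right],
\end{equation}
where
\begin{equation}\label{yJ}
y(J)=\Delta(J)^2\prod_{h\in J}\frac{(-1)^h(\lambda_h-2)}{\gamma_h},\qquad
|y(J)|\le{\rm const}\prod_{j=1}^\ell p^{(\re n-2j+1)h_j}.
\end{equation}

{\it Inside a sector.} Take $n$ as in (\ref{main1}). By (\ref{yJ}) the sum over $J$ converges absolutely, and by the Cauchy-Binet formula it equals $Y_\ell$. By (\ref{cauchy}) the sum over $\nu$ also converges absolutely. The bracket in (\ref{master}) is bounded, and for fixed $(J,\nu)$ it tends to 1 as $N\to\infty$. Dominated convergence gives
\[
\sum_St(S)=C_\ell\left[Y_\ell\,F(-p^{2\ell-n})+o(1)\right].
\]
The denominator of (\ref{poles}) is the case $n=\ell=0$, with limit $F(-1)$. This proves (\ref{main1}). In the denominator the error is $O(p^{N/2})$, because $\sum_\nu u_\nu p^{-|\nu|/2}$ is finite.

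{\it Between two sectors.} Let $\re n=2\ell+1$, and put
\[
z=-p^{n-2\ell-1},\qquad \xi=-p^{2\ell-n}=\frac1{pz},\qquad K=N+\ell+1 .
\]
Then $|z|=1$ and $C_{\ell+1}=C_\ell\,z^{-K}/(p)_\infty^2$. On this line and near it,
\begin{equation}\label{margin}
\sum_{|J|=\ell}|y(J)|\,p^{-h_\ell}<\infty,\qquad \sum_\nu|p^2\xi|^{|\nu|}u_\nu\,p^{-\nu_1'}<\infty .
\end{equation}
Let $y_h$ be the sum of $y(J)$ over the sets of size $\ell+1$ with largest element $h$. Let $F_j$ be the sum of $\xi^{|\nu|}u_\nu$ over the partitions with $j$ rows.

Adding a largest element $h$ to a set $J$ of size $\ell$ multiplies $y(J)$ by $z^h[1+O(p^{h-h_\ell})]$. Adding a first column of length $j$ to a partition $\bar\nu$ gives a partition $\nu$ with
\[
\xi^{|\nu|}u_\nu=z^{-j}(p^2\xi)^{|\bar\nu|}u_{\bar\nu}\prod_{i=1}^j(1-p^{\bar\nu_i+j+1-i})^{-2}.
\]
The exponents in the product are distinct and include $1,\dots,j-\bar\nu_1'$, so the product is $(p)_\infty^{-2}[1+O(p^{j-\bar\nu_1'})]$. With (\ref{margin}) we get
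\begin{equation}\label{tails}
y_h=z^h\left[Y_\ell+O(p^h)\right],\qquad F_j=z^{-j}\left[\frac{F(p^2\xi)}{(p)_\infty^2}+O(p^j)\right].
\end{equation}
On the line, the corresponding sums of absolute values are bounded in $h$ and $j$. Summing the geometric parts of (\ref{tails}) continues $Y_{\ell+1}=\sum_hy_h$ and $F(\xi)=\sum_jF_j$ across the line.

We split the sum over $S$ at $K_0=\lfloor N/2\rfloor$. For $h_{\ell+1}\le K_0$ we use (\ref{master}) with $\ell+1$ holes, and for $h_{\ell+1}>K_0$ we use it with $\ell$ holes. By (\ref{margin}) the error terms add up to $O(p^{N/2}|C_\ell|)$. The pairs $(J,\nu)$ excluded from the bijection can be added at the same cost, since for them the power of $p$ in the error term is at least 1. Thus
\[
\sum_St(S)=C_{\ell+1}F(p^2\xi)\sum_{h\le K_0}y_h+C_\ell Y_\ell\sum_{j<K-K_0}F_j+O(p^{N/2}|C_\ell|).
\]
By (\ref{tails}), up to $O(p^{N/2})$,
\[
\sum_{h\le K_0}y_h=Y_{\ell+1}-Y_\ell\frac{z^{K_0+1}}{1-z},\qquad
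\sum_{j<K-K_0}F_j=F(\xi)+\frac{F(p^2\xi)}{(p)_\infty^2}\,\frac{z^{K_0-K+1}}{1-z}.
\]
The two terms containing $K_0$ cancel, and (\ref{main2}) follows. No error term contains $1/(1-z)$, so the formula persists in the limit $z\to1$.

\section*{Appendix B. Derivation of the $q$-Painlev\'e VI system}

\noindent
Consider on the imaginary $\lambda$ axis the weight
\[
W=\frac{\Pi\,\phi_{p/t_0}}{\phi_{t_1}\phi_{t_2}\phi_{t_3}},\qquad t_0\neq0,\quad \re t_1>0,\quad \re t_2>0,\quad \re t_3<0 .
\]
For $t_2=-t_3=c$ it is proportional to $\psi_{n,a}w$. Its Hankel determinants are analytic in the $t_j$ on a connected domain. None vanishes identically, because $W>0$ when $t_0t_1=p$ and $t_2=-t_3>0$. It is therefore enough to work at generic $t_j$. The resulting identities, cleared of denominators, extend by continuity.

Let $P_N$ be the monic orthogonal polynomials of $W$, and put
\[
\eta_N=\int P_N^2W\,d\lambda,\qquad b_N=\frac{\eta_N}{\eta_{N-1}},\qquad
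\rho_j^{N}=\frac{P_{N+1}(\lambda(t_j))}{P_N(\lambda(t_j))},\quad j=0,1 .
\]
We repeatedly take the divided difference of an equation between $j=0$ and $j=1$. This operation sends constants to $0$, $t_j$ to $1$, and $1/t_j$ to $-1/\omega$.

{\it Relations valid for any weight.} Let $u=\lambda(t_0)$ and $v=\lambda(t_1)$, so that $u-v=\kappa(t_0-t_1)$. We have $\psi_{n+1,a/p}=(u-\lambda)\psi_{n,a}$ and $\psi_{n+1,a}=(v-\lambda)\psi_{n,a}$. The formulas of Heine and Christoffel \cite{Szego} then give
\[
\frac{\cZ_{n+1,N}(a/p)}{\cZ_{n,N}(a)}=P_N(u),\qquad
\frac{\cZ_{n+1,N}(a)}{\cZ_{n,N}(a)}=P_N(v),\qquad
\frac{\cZ_{n+2,N}(a/p)}{\cZ_{n,N}(a)}=P_N(u)P_N(v)\frac{\rho_0^N-\rho_1^N}{u-v}.
\]
So the definitions (\ref{fg}) are equivalent to
\begin{equation}\label{rhoj}
\rho_j^N=(1-f_N)(t_j-g_N),\qquad j=0,1,
\end{equation}
and we use this form for general $t_2,t_3$.

The three-term recurrence says that $\lambda(t_j)-\rho_j^N-b_N/\rho_j^{N-1}$ does not depend on $j$. Its divided difference gives
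\begin{equation}\label{bN}
b_N=(\omega^{-1}-f_N)(1-f_{N-1})(t_0-g_{N-1})(t_1-g_{N-1}),
\end{equation}
and hence
\begin{equation}\label{brho}
\frac{b_N}{\rho_j^{N-1}}=(\omega^{-1}-f_N)\left(\frac\omega{t_j}-g_{N-1}\right).
\end{equation}
The left side of (\ref{color}) is $b_N/b_N^{(0)}$, so (\ref{color}) follows from (\ref{bN}) and (\ref{b0}).

{\it Casorati determinants.} Regard all functions of $\lambda$ as functions of $\zeta$. From (\ref{phi}),
\[
\phi_{tp^{1/2}}(p^{1/2}\zeta)=\frac{\phi_t(\zeta)}{1-t\zeta},\qquad
\phi_{tp^{-1/2}}(p^{1/2}\zeta)=\Big(1-\frac t{p\zeta}\Big)\phi_t(\zeta).
\]
Let $\tilde W$ be the weight with parameters $t_jp^{\pm1/2}$ and periodic factor $\Pi(p^{-1/2}\zeta)$. With a suitable constant normalization,
\begin{equation}\label{pearson}
{\cal A}(\zeta)\,W(\zeta)={\cal B}(\zeta)\,\tilde W(p^{1/2}\zeta).
\end{equation}
We need two choices of the signs:
\begin{align*}
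(+,+,+,-):&\qquad {\cal A}=\prod_{j=0}^2(1-t_j\zeta),\qquad {\cal B}=\zeta-t_3/p,\\
(+,+,+,+):&\qquad {\cal A}=\prod_{j=0}^3(1-t_j\zeta),\qquad {\cal B}=\zeta .
\end{align*}
Let $Q_N(\lambda)=\int P_N(\lambda')W(\lambda')\,d\lambda'/(\lambda-\lambda')$, and mark the objects belonging to $\tilde W$ by a tilde. Define
\begin{equation}\label{D}
D_{K,L}(\zeta)={\cal A}(\zeta)\,\tilde P_K(p^{1/2}\zeta)\,Q_L(\zeta)-{\cal B}(\zeta)\,\tilde Q_K(p^{1/2}\zeta)\,P_L(\zeta).
\end{equation}

The real parts of $\zeta$, $\lambda(\zeta)$ and $\lambda(p^{1/2}\zeta)$ have the same sign. So $D_{K,L}$ is analytic off the imaginary axis, and by (\ref{pearson}) the jumps of its two terms across that axis cancel. The weights and their derivatives decay faster than any power, so $Q_L\sim\eta_L\lambda^{-L-1}$ uniformly up to the axis, and likewise for $\tilde Q_K$. The two terms of (\ref{D}) therefore behave as
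\begin{align*}
\zeta\to\infty:&\qquad {\cal A}\,p^{K/2}\eta_L\,\zeta^{K-L-1},\qquad -{\cal B}\,p^{-(K+1)/2}\tilde\eta_K\,\zeta^{L-K-1},\\
\zeta\to0:&\qquad {\cal A}\,p^{-K/2}\eta_L\,\zeta^{L-K+1},\qquad -{\cal B}\,p^{(K+1)/2}\tilde\eta_K\,\zeta^{K-L+1}.
\end{align*}
Thus $D_{K,L}$ is a Laurent polynomial whose extreme coefficients can be read off from these expressions. Since ${\cal A}(1/t_j)=0$,
\begin{equation}\label{key}
D_{K,L+1}(1/t_j)=\rho_j^L\,D_{K,L}(1/t_j),\qquad j=0,1 .
\end{equation}

The same construction applies to the weight $w$, with ${\cal A}=1-c^2\zeta^2$ and ${\cal B}=1$. In that case $D_{N-1,N}$ is a constant and $D_{N,N}$ is a multiple of $\zeta$. Equating their coefficients at $0$ and $\infty$ gives
\[
c^2p^{(N-1)/2}\eta_N=(p^{N/2}-p^{-N/2})\tilde\eta_{N-1},\qquad
p^{(N+1)/2}\tilde\eta_N=(p^{-N/2}+c^2p^{N/2})\eta_N ,
\]
which proves (\ref{b0}). We now return to $W$, and write $f=f_N$, $g=g_N$.

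{\it The first equation.} Take the signs $(+,+,+,-)$ and $K=N$. Put $s_j=p^Nt_j$ and $E=s_3p^{-1/2}\tilde\eta_N/\eta_N$. After division by $p^{-N/2}\eta_N$,
\[
D_{N,N}=(1+E)\zeta-\omega s_2\zeta^2,\qquad
D_{N,N+1}=E-(\omega s_2b_{N+1}+E/s_3)\,\zeta .
\]
By (\ref{key}) and (\ref{rhoj}), the quadratic polynomial in $t$ on the left of the next equation vanishes at $t_0$ and $t_1$. Its constant term then fixes it:
\[
(1-f)(t-g)\left[(1+E)t-\omega s_2\right]-Et^2+(\omega s_2b_{N+1}+E/s_3)\,t=(1-f)\,g\,s_2\,(t-t_0)(t-t_1).
\]
The coefficient of $t^2$ gives $fE=(1-f)(1-s_2g)$. Setting $t=g$ and using (\ref{bN}) for $b_{N+1}$ gives
\[
E\,(g-1/s_3)=-\omega s_2f_{N+1}(1-f)(g-t_0)(g-t_1).
\]
Eliminating $E$, we find
\[
\omega f_Nf_{N+1}(g-t_0)(g-t_1)=(g-1/s_2)(g-1/s_3),
\]
which is (\ref{P1}) when $t_2=-t_3=c$.

{\it The second equation.} Take the signs $(+,+,+,+)$ and $K=N-1$. Put $\Omega=t_0t_1t_2t_3$ and $\theta=p^{1/2}\tilde\eta_{N-1}/\eta_N$. After division by $p^{(N-1)/2}\eta_N$,
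\[
D_{K,N}=\Omega\zeta^2-\theta\zeta,\qquad
D_{K,N+1}=-\theta(1+p^{-N}\zeta^2)+d_1\zeta,\qquad
b_ND_{K,N-1}=\Omega\zeta^3+d_2\zeta^2+p^{1-N}\zeta ,
\]
with constants $d_1,d_2$ that we shall not need. Equation (\ref{key}) for $L=N$ and $L=N-1$, together with (\ref{rhoj}) and (\ref{brho}), gives
\begin{align*}
(1-f)(t_j-g)(\Omega/t_j-\theta)&=-\theta\,(t_j+p^{-N}/t_j)+d_1,\\
(\omega^{-1}-f)(\omega/t_j-g_{N-1})(\Omega-\theta t_j)&=\Omega/t_j+p^{1-N}t_j+d_2 .
\end{align*}
Their divided differences are
\[
\theta\,(\omega f-p^{-N})=\Omega\,(f-1)\,g,\qquad
\theta\,(\omega f-1)\,g_{N-1}=\Omega\left(\omega f-\frac{p^{1-N}}{t_2t_3}\right).
\]
Eliminating $\theta$ gives (\ref{P2}).

{\it The flavor step.} Let $t_2=-t_3=c$. The step $n\to n+1$ replaces $t_1$ by $pt_1$ and $W$ by $(v-\lambda)W$. Marking the new objects by a prime, Christoffel's formula reads
\[
P_N'=\frac{P_{N+1}-\rho_1^NP_N}{\lambda-v},\qquad \eta_N'=\rho_1^N\eta_N .
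\]
In particular $P_N'(u)=(1-f_N)P_N(u)/\kappa$. We compute from this the primed values of $\rho_0^N$ and $b_N/\rho_0^{N-1}$, and compare with the primed forms of (\ref{rhoj}) and (\ref{brho}):
\[
(1-f')(t_0-g')=(1-f_{N+1})(t_0-g),\qquad
(1-p\omega f')(pt_1-g_{N-1}')=p\,(1-\omega f)(t_1-g).
\]
By (\ref{P1}), the quantity $A$ in (\ref{AB}) equals $pt_1[g+f_{N+1}(t_0-g)]$. With $X=p\omega f'$, the last two relations become
\[
(1-f')\,g'=\frac{A-X}{pt_1},\qquad (1-X)\,g_{N-1}'=pt_1(B-X).
\]
The first is the formula for $g'$ in (\ref{flavor}). Multiplying the two and using the primed form of (\ref{P2}), we get
\[
(X-A)(X-B)=(X-p^{-N})(X+c^{-2}p^{1-N}).
\]
This equation is linear in $X$, and its solution is the formula for $f'$.

It remains to check that the coefficient of $X$ does not vanish identically. If it did, $B$ would be identically $p^{-N}$ or $-c^{-2}p^{1-N}$. But $B=1-t_0(\omega^{-1}-f)(t_1-g)$. At $n=0$ and $a\to\infty$, Eqs.~(\ref{rhoj}) and (\ref{bN}) give $t_1-g=O(a)$ and $\omega^{-1}-f=O(a^{-2})$. Hence $B\to1$, which excludes both values for $N\ge1$.

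The step $(n,a)\to(n+1,a/p)$ replaces $t_0$ by $pt_0$ and $W$ by $(u-\lambda)W$. Equations (\ref{rhoj}), (\ref{bN}), (\ref{P1}) and (\ref{P2}) are symmetric in $t_0$ and $t_1$, so the same computation applies. In the last check, $B=1-t_1(\omega^{-1}-f)(t_0-g)$ now tends to 1 as $a\to0$. This completes the proof of Result 3.

\begin{thebibliography}{99}
\bibitem{Kanz} E.~Kanzieper, Phys. Rev. Lett. {\bf 89}, 250201 (2002).
\bibitem{SV} K.~Splittorff and J.~J.~M.~Verbaarschot, Phys. Rev. Lett. {\bf 90}, 041601 (2003).
\bibitem{KM} A.~Kamenev and M.~M\'ezard, J. Phys. A {\bf 32}, 4373 (1999).
\bibitem{MCIN} K.~A.~Muttalib, Y.~Chen, M.~E.~H.~Ismail and V.~N.~Nicopoulos, Phys. Rev. Lett. {\bf 71}, 471 (1993).
\bibitem{Nish} S.~M.~Nishigaki, {\it Level spacings at the metal-insulator transition in the Anderson Hamiltonians and multifractal random matrix ensembles}, arXiv:cond-mat/9809147.
\bibitem{Krav} V.~E.~Kravtsov, {\it Random matrix representations of critical statistics}, arXiv:0911.0615.
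\bibitem{Sed} T.~A.~Sedrakyan, {\it Toda lattice representation for random matrix model with logarithmic confinement}, Nucl. Phys. B {\bf 729}, 526 (2005).
\bibitem{Forr} P.~J.~Forrester, {\it Global and local scaling limits for the $\beta=2$ Stieltjes--Wigert random matrix ensemble}, arXiv:2011.11783.
\bibitem{JNS} M.~Jimbo, H.~Nagoya and H.~Sakai, J. Integrable Syst. {\bf 2}, xyx009 (2017); H.~Desiraju and P.~Roffelsen, {\it A tau function for $q$-Painlev\'e VI as a Fredholm determinant}, arXiv:2608.03345.
\bibitem{JS} M.~Jimbo and H.~Sakai, Lett. Math. Phys. {\bf 38}, 145 (1996).
\bibitem{Witte} N.~S.~Witte, {\it Semi-classical orthogonal polynomial systems on non-uniform lattices, deformations of the Askey table and analogs of isomonodromy}, arXiv:1204.2328.
\bibitem{Rains} E.~M.~Rains, SIGMA {\bf 7}, 088 (2011).
\bibitem{OWF} C.~M.~Ormerod, N.~S.~Witte and P.~J.~Forrester, {\it Connection preserving deformations and $q$-semi-classical orthogonal polynomials}, arXiv:0906.0640.
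\bibitem{Biane} P.~Biane, Mosc. Math. J. {\bf 14}, 1 (2014).
\bibitem{qz} {\it A $q$-deformation of the $z$-measure and the $q$-Painlev\'e VI equation}, arXiv:2612.45153.
\bibitem{Magnus} A.~P.~Magnus, {\it Associated Askey-Wilson polynomials as Laguerre-Hahn orthogonal polynomials}, Lecture Notes in Math. {\bf 1329}, 261 (1988).
\bibitem{Yamada} Y.~Yamada, Funkcial. Ekvac. {\bf 52}, 83 (2009).
\bibitem{Hirota} R.~Hirota, J. Phys. Soc. Jpn. {\bf 43}, 2074 (1977).
\bibitem{Askey} R.~Askey, {\it Continuous $q$-Hermite polynomials when $q>1$}, IMA Vol. Math. Appl. {\bf 18}, 151 (1989).
\bibitem{CI} J.~S.~Christiansen and M.~E.~H.~Ismail, Trans. Amer. Math. Soc. {\bf 358}, 4071 (2006).
\bibitem{Mac} I.~G.~Macdonald, {\it Symmetric Functions and Hall Polynomials}, 2nd ed. (Oxford University Press, 1995).
\bibitem{Szego} G.~Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed. (American Mathematical Society, 1975), Chapter II.
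\end{thebibliography}

\end{document}
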